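\documentclass[reqno,letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\SB}{\mathscr S}
\newcommand{\SN}{\mathbf S_N}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Segal-Bargmann transform:\\ the $q$-deformation through the $q$-derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\'ebron and Ho proved that the classical Segal-Bargmann transform on \'Sniady's random matrices tends to the $q$-deformed transform as the size grows. We give a short direct proof, for two parameters and any number of variables. It rests on one variance computation, which shows that the adjoint of multiplication by the matrix variable is asymptotically the $q$-derivative. Neither \'Sniady's limit theorem nor conditional expectations in $q$-Gaussian algebras are used. The argument also gives a rate of convergence and the companion theorem on mixed $q$-Gaussian variables.
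\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a Euclidean space, and write $\gamma_s$ for the centred Gaussian measure on $K$ with covariance $s\,\mathrm{Id}$. The convolution of a function of $L^2(K,\gamma_1)$ with $\gamma_1$ extends holomorphically to $K^{\C}=K+\ii K$. Segal \cite{Segal} and Bargmann \cite{Bargmann} showed that this defines a unitary map
$$\SB:L^2(K,\gamma_1)\to \mathcal HL^2(K^{\C},\gamma_{1/2}\otimes\gamma_{1/2})$$
onto the square-integrable holomorphic functions. On polynomials, $\SB$ is the heat operator $e^{\Delta/2}$.

\subsection{$q$-Deformed Segal-Bargmann Transform}

For $K=\R$, the map $\SB$ sends the $n$-th Hermite polynomial to $z^n$. In \cite{LM}, van Leeuwen and Maassen replace $\gamma_1$ by the $q$-Gaussian law $\nu_q$, and construct a unitary transform $\SB_q$ on $L^2(\R,\nu_q)$ which sends the $n$-th $q$-Hermite polynomial to $z^n$. The value $q=1$ gives the classical transform. The value $q=0$ gives the free one, for which $\nu_0$ is the semicircle law.

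\subsection{Matrix Approximations}

If $K$ is a space of Hermitian matrices, a polynomial defines a matrix-valued function on $K$, to which $\SB$ can be applied entry by entry. In \cite{Biane}, Biane shows that for the Gaussian unitary ensemble this operation tends to $\SB_0$. In \cite{CH}, C\'ebron and Ho reach other values of $q$ with the Gaussian matrices of \'Sniady \cite{Sniady}. These act on $(\C^d)^{\otimes N}$ and are weighted sums of independent GUE matrices, one for each set of tensor factors. Let $\SN$ be the entrywise transform for this model, and measure matrices in the normalized Hilbert-Schmidt norm.

\begin{theorem}[C\'ebron and Ho; see Theorems \ref{th:two} and \ref{th:multi}]\label{th:main}
Let $0\le q\le1$, and let the weights satisfy the assumptions H.1--H.3 of Section \ref{sec:model}. Then every polynomial $P$ satisfies
$$\lim_{N\to\infty}\|P\|_{L^2}=\|P\|_{L^2(\R,\nu_q)}\qquad\text{and}\qquad\lim_{N\to\infty}\|\SN P-\SB_qP\|_{\mathcal HL^2}=0,$$
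where $L^2$ and $\mathcal HL^2$ are the domain and the range of $\SN$.
\end{theorem}

The proof in \cite{CH}, which is the only one we know of, writes the squared error as a mixed moment of four independent Hermitian matrices. It passes to the limit by \'Sniady's theorem on the convergence of all mixed moments. It then shows that the limit vanishes by identifying $\SB_q$ with a conditional expectation in a $q$-Gaussian algebra, through the orthogonality of $q$-Wick products.

Our proof needs none of these steps. Let $D$ be the adjoint, in $\mathcal HL^2$, of left multiplication by the matrix variable $z$. Let $D^q:z^n\mapsto(1+q+\dots+q^{n-1})z^{n-1}$ be the $q$-derivative. The Leibniz rule and the recurrence of the $q$-Hermite polynomials give
$$\SN P=P(z+D)1\qquad\text{and}\qquad \SB_qP=P(z+D^q)1.$$
So the task is to show that $Dz^n-D^qz^n\to0$, and this is a variance computation. Besides the unitarity of the classical transform, we use only elementary Gaussian calculus and the second moments of a Haar unitary.

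\subsection{Two Parameters, Several Variables and Mixtures}

C\'ebron and Ho prove their theorem for the two-parameter transform of Driver and Hall \cite{DH}. They also prove it for $q$-Gaussian fields over any real Hilbert space, where the one-parameter transform is due to Kemp \cite{Kemp}. We work in the same generality. A further theorem of \cite{CH} approximates $\SB_q$ by transforms of mixed $q$-Gaussian variables, using the central limit theorems of Speicher \cite{Speicher} and M\l otkowski \cite{Mlotkowski}. Our argument gives it without these.

\subsection{Related Ideas}

The ingredients have precedents. Driver, Hall and Kemp \cite{DHK} and C\'ebron \cite{Cebron} find the large $N$ transform on the unitary group by computing the heat operator on polynomials to leading order. Splitting a Gaussian variable into creation and annihilation operators is classical. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} use this splitting with matrix coefficients to bound norms, and our $z,D$ are their $\mathcal L,\mathcal L^*$ in Bargmann's representation. Approximate $q$-commutation relations appear there, in work of Basu, Kothari and Midha \cite{BKM} on the SYK model, and in work of Caspers and Chen \cite{CC} on sums like those of Section \ref{sec:mix}.

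The rule that a contraction across $k$ factors produces $q^k$ is derived for embedded ensembles by Tall and Tomsovic \cite{TT}, who connect it with the $q$-Hermite polynomials. Lemma \ref{lem:var} is an $L^2$ form of this rule for \'Sniady's model. Finally, our use of random unitaries extends \'Sniady's observation \cite[Section 2]{Sniady} that one of his examples has the covariance of a random tensor product of Pauli matrices.

\subsection{Organization of the Paper}

Section \ref{sec:prelim} sets up the model and the two transforms. Section \ref{sec:main} contains the estimate and the convergence in one variable. Section \ref{sec:multi} deduces the multidimensional statement and the convergence of norms. Section \ref{sec:mix}, which is not needed for Theorem \ref{th:main}, treats mixtures.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random Matrix Model of \'Sniady}\label{sec:model}

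Fix $d\ge1$. Equip $\M=M_d(\C)^{\otimes N}$ with $\langle A,B\rangle=d^{-N}\Tr(AB^*)$ and the associated norm $|A|$. For $S\subset\{1,\dots,N\}$, let $\langle\cdot,\cdot\rangle_S$ be the tensor product of the forms $\frac1d\Tr(ab^*)$ on the factors in $S$ and $\Tr(a)\overline{\Tr(b)}$ on the others. Given real weights $\sigma_S$, depending on $N$, the model is the centred Gaussian Hermitian matrix $X$ with
$$\E\big[\Tr(AX)\overline{\Tr(BX)}\big]=\sum_S\sigma_S^2\,\langle A,B\rangle_S\qquad(A,B\in\M).$$
The assumptions, as $N\to\infty$, are the following.
\begin{itemize}
\item[\textbf{H.1}] $\sum_S\sigma_S^2=1$. We write $S_1,S_2,\dots$ for independent random sets with law $\sigma^2$.
\item[\textbf{H.2}] $\mathbb P(S_1\cap S_2\cap S_3\neq\varnothing)\to0$.
\item[\textbf{H.3}] There is a probability law $(p_n)_{n\ge0}$ with $\sum_np_nd^{-2n}=q$ such that, for each $k$, the variables $|S_i\cap S_j|$, $1\le i<j\le k$, converge jointly in law to independent variables with law $p$.
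\end{itemize}
These are the first three assumptions of \cite[Theorem 1]{Sniady}, which \cite{CH} adopts. (The arXiv version of \cite{CH} misprints them; in particular it has $=\varnothing$ in H.2.) The fourth assumption will not be needed.

Write $X=\sum_\alpha g_\alpha A_\alpha$, with independent standard Gaussians $g_\alpha$ and linearly independent Hermitian matrices $A_\alpha$. Let $K$ be the Euclidean space with orthonormal basis $(A_\alpha)$, so that $X$ has law $\gamma_1$.

There is a random \emph{unitary} with the same covariance. Draw $S$ with law $\sigma^2$ and put $U=u_1\otimes\dots\otimes u_N$, where the $u_r$ are independent Haar unitaries for $r\in S$, and $u_r=1$ otherwise. A Haar unitary $u$ satisfies $\E[\Tr(au)\overline{\Tr(bu)}]=\frac1d\Tr(ab^*)$, so the covariance formula above holds with $U$ in place of $X$. Hence
\begin{equation}\label{eq:cov}
\sum_\alpha\Phi(A_\alpha,A_\alpha)=\E\,\Phi(U,U)\qquad\text{for every sesquilinear map $\Phi$ on $\M\times\M$}.
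\end{equation}
In particular,
\begin{equation}\label{eq:eta}
\eta(M):=\sum_\alpha A_\alpha MA_\alpha=\E[UMU^*],\qquad\text{and}\qquad\sum_\alpha A_\alpha^2=1.
\end{equation}

\subsection{Segal-Bargmann Transform}\label{sec:SB}

Let $s>t/2>0$. On any Euclidean space, convolution with $\gamma_t$ followed by analytic continuation is a unitary map from $L^2(\gamma_s)$ onto $\mathcal HL^2(\gamma_{s-t/2}\otimes\gamma_{t/2})$; see \cite{DH}. We denote by $\SN^{s,t}$ its entrywise action on $\M$-valued functions on $K^m$.

Write the $m$ matrix variables as $z_i=\sum_\alpha\zeta_{i\alpha}A_\alpha$, and let $\mathcal P$ be the space of $\M$-valued polynomials in the $\zeta_{i\alpha}$. A noncommutative polynomial $P\in\C\langle x_1,\dots,x_m\rangle$ gives the element $P(z_1,\dots,z_m)$ of $\mathcal P$, which we also call $P$. Matrices act on $\mathcal P$ by left multiplication. With $\partial_{i\alpha}=\partial/\partial\zeta_{i\alpha}$, set
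$$\Delta=\sum_{i,\alpha}\partial_{i\alpha}^2,\qquad D_i=\sum_\alpha A_\alpha\partial_{i\alpha}.$$
Then $\SN^{s,t}=e^{t\Delta/2}$ on $\mathcal P$. For real $c$, the Leibniz rule gives $e^{c\Delta/2}\zeta_{i\alpha}=(\zeta_{i\alpha}+c\,\partial_{i\alpha})e^{c\Delta/2}$ as operators. Multiplying by $A_\alpha$ and summing, we get
\begin{equation}\label{eq:heat}
e^{c\Delta/2}(z_iF)=(z_i+cD_i)\,e^{c\Delta/2}F\qquad(F\in\mathcal P).
\end{equation}

For $-1<c\le1$, let $\|F\|_c^2$ be the mean of $|F|^2$ under $\gamma_{(1+c)/2}\otimes\gamma_{(1-c)/2}$. Unitarity for $s=1$ says that $\|e^{t\Delta/2}G\|_{1-t}=\|G\|_1$ for $0\le t<2$. Taking $G=e^{(c-1)\Delta/2}F$ and comparing $t=1-c$ with $t=1$ yields
\begin{equation}\label{eq:iso}
\|F\|_c=\|e^{c\Delta/2}F\|_0 .
\end{equation}
All estimates can therefore be made in $\|\cdot\|_0$, for which the $\zeta_{i\alpha}$ are independent standard complex Gaussians.

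\begin{lemma}\label{lem:bound}
The operators $z_i$ and $D_i$ are adjoint for $\langle\cdot,\cdot\rangle_0$. If $F\in\mathcal P$ has degree at most $n$, then $\|D_iF\|_0\le\sqrt n\,\|F\|_0$ and $\|z_iF\|_0\le\sqrt{n+1}\,\|F\|_0$.
\end{lemma}

\begin{proof}
The monomials $\zeta^\beta$ are orthogonal with squared norms $\beta!$. So $\partial_{i\alpha}$ is adjoint to $\zeta_{i\alpha}$, and $D_i$ to $z_i$. The block row $(A_\alpha)_\alpha$ is a contraction by \eqref{eq:eta}, whence
$$\|D_iF\|_0^2\le\sum_\alpha\|\partial_{i\alpha}F\|_0^2=\Big\langle\sum_\alpha\zeta_{i\alpha}\partial_{i\alpha}F,F\Big\rangle_0\le n\|F\|_0^2 .$$
Finally, $\|z_iF\|_0^2=\langle F,D_i(z_iF)\rangle_0\le\sqrt{n+1}\,\|F\|_0\|z_iF\|_0$.
\end{proof}

\subsection{$q$-Derivatives and $q$-Hermite Polynomials}

Let $-1\le q\le 1$, with $0^0=1$. Define linear maps $D_i^q$ and $T_c$ on $\C\langle x_1,\dots,x_m\rangle$ by
\begin{gather}
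D_i^q(x_{j_1}\cdots x_{j_n})=\sum_{k:\,j_k=i}q^{k-1}\,x_{j_1}\cdots x_{j_{k-1}}\,x_{j_{k+1}}\cdots x_{j_n},\label{eq:Dq}\\
T_c1=1,\qquad T_c(x_iP)=(x_i+cD_i^q)\,T_cP.\label{eq:T}
\end{gather}
These maps are always applied before matrices are substituted for the variables.

Take $m=1$ and put $[n]_q=1+q+\dots+q^{n-1}$. The $q$-Hermite polynomials are given by $H_0^{c}=1$, $H_1^{c}=x$ and $H_{n+1}^{c}=xH_n^{c}-c[n]_qH_{n-1}^{c}$. The $H_n^s$ are orthogonal for the $q$-Gaussian law of variance $s$, with squared norms $s^n[n]_q!$. In \cite{CH}, $\SB_q^{s,t}$ is integration against this law with the kernel $\sum_nH_n^{s-t}(z)H_n^s(x)/(s^n[n]_q!)$. On polynomials it is thus the linear map
$$\SB_q^{s,t}:H_n^s\mapsto H_n^{s-t},$$
a description which also covers $q=\pm1$. Since $D^qx^n=[n]_qx^{n-1}$, the recurrence gives $T_cH_n^c=x^n$ by induction. Therefore
\begin{equation}\label{eq:PQ}
Q=\SB_q^{1,t}P\quad\Longrightarrow\quad T_{1-t}Q=T_1P .
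\end{equation}

Dilating all variables by $\sqrt s$ turns the parameters $(s,t)$ into $(1,t/s)$, for every transform and norm in this paper. \emph{In the proofs we therefore take $s=1$ and $0<t<2$.}

\section{The Two-Parameter Transform in the Large $N$ Limit}\label{sec:main}

We assume H.1--H.3 in this section and the next.

\subsection{A Variance Computation}

Let $U_1,U_2,\dots$ be independent copies of $U$, built on the sets $S_1,S_2,\dots$.

\begin{lemma}\label{lem:var}
Let $k\ge0$ and $W=U_1\cdots U_k$. Then $\varepsilon_k^2:=\E|\eta(W)-q^kW|^2$ tends to $0$.
\end{lemma}

\begin{proof}
Let $\Pi_S$ apply the map $a\mapsto\frac1d\Tr(a)1$ to each tensor factor in $S$. The $\Pi_S$ are orthogonal projections on $\M$ with $\Pi_S\Pi_{S'}=\Pi_{S\cup S'}$, and \eqref{eq:eta} reads $\eta=\sum_S\sigma_S^2\Pi_S$.

Given $S_1,\dots,S_k$, we have $W=w_1\otimes\dots\otimes w_N$, where the $w_r$ are independent Haar unitaries for $r\in V=S_1\cup\dots\cup S_k$, and $w_r=1$ otherwise. Thus $\langle\Pi_SW,W\rangle=\prod_{r\in S\cap V}|\frac1d\Tr\,w_r|^2$ has conditional mean $d^{-2|S\cap V|}$. Expanding the square, with two further independent sets $S,S'$ of law $\sigma^2$, we obtain
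\begin{equation}\label{eq:var}
\varepsilon_k^2=\E\,d^{-2|(S\cup S')\cap V|}-2q^k\,\E\,d^{-2|S\cap V|}+q^{2k}.
\end{equation}
By H.2, the $2k$ sets $S\cap S_j$ and $S'\cap S_j$ are pairwise disjoint with probability tending to $1$. By H.3, their sizes are asymptotically independent with law $p$. The two expectations therefore tend to $q^{2k}$ and $q^k$.
\end{proof}

\subsection{The $q$-Derivative in the Limit}

\begin{proposition}\label{prop:D}
For every $P\in\C\langle x_1,\dots,x_m\rangle$ and every $i$, we have $\|D_iP-D_i^qP\|_0\to0$.
\end{proposition}

\begin{proof}
We may take $P=x_{j_1}\cdots x_{j_{n+1}}$. By the Leibniz rule,
$$D_iP=\sum_{k:\,j_k=i}\eta(z_{j_1}\cdots z_{j_{k-1}})\,z_{j_{k+1}}\cdots z_{j_{n+1}} .$$
Comparing with \eqref{eq:Dq}, we see that $D_iP-D_i^qP$ is a sum of at most $n+1$ terms $L(z_{i_1},\dots,z_{i_n})$, where, for some $0\le k\le n$,
$$L(M_1,\dots,M_n)=\big(\eta(M_1\cdots M_k)-q^kM_1\cdots M_k\big)M_{k+1}\cdots M_n .$$
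For a tuple $\alpha=(\alpha_1,\dots,\alpha_n)$, put $L_\alpha=L(A_{\alpha_1},\dots,A_{\alpha_n})$. As $L$ is multilinear, the term equals $\sum_\alpha\zeta_{i_1\alpha_1}\cdots\zeta_{i_n\alpha_n}L_\alpha$. Wick's formula for complex Gaussians and the Cauchy-Schwarz inequality give
$$\|L(z_{i_1},\dots,z_{i_n})\|_0^2=\sum_\pi\sum_\alpha\langle L_\alpha,L_{\alpha\circ\pi}\rangle\le n!\sum_\alpha|L_\alpha|^2,$$
where $\pi$ runs over the permutations with $i_{\pi(l)}=i_l$ for all $l$. By \eqref{eq:cov}, applied in each argument, the last sum is $\E|L(U_1,\dots,U_n)|^2$. This equals $\varepsilon_k^2$, because $U_{k+1}\cdots U_n$ is unitary.
\end{proof}

\subsection{Convergence of the Transform}

\begin{proposition}\label{prop:T}
For every $P\in\C\langle x_1,\dots,x_m\rangle$ and $c\in\R$, we have $\|e^{c\Delta/2}P-T_cP\|_0\to0$.
\end{proposition}

\begin{proof}
The error $E_P=e^{c\Delta/2}P-T_cP$ is linear in $P$, has degree at most $\deg P$, and vanishes for $P=1$. Subtracting \eqref{eq:T} from \eqref{eq:heat} gives
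\begin{equation}\label{eq:ind}
E_{x_iP}=(z_i+cD_i)E_P+c\,(D_i-D_i^q)T_cP .
\end{equation}
If $\|E_P\|_0\to0$, the first term tends to $0$ by Lemma \ref{lem:bound}. The second does so by Proposition \ref{prop:D}, since $T_cP$ does not depend on $N$. Induction on the degree finishes the proof.
\end{proof}

\begin{theorem}\label{th:two}
Let $0\le q\le1$ and $s>t/2>0$. Under H.1--H.3, every polynomial $P$ in one variable satisfies
$$\lim_{N\to\infty}\big\|\SN^{s,t}P-\SB_q^{s,t}P\big\|_{\mathcal HL^2(K^{\C},\,\gamma_{s-t/2}\otimes\gamma_{t/2};\,\M)}=0 .$$
\end{theorem}

\begin{proof}
Take $s=1$, $c=1-t$ and $Q=\SB_q^{1,t}P$. By \eqref{eq:iso} and \eqref{eq:PQ}, the norm in question is
$$\|e^{t\Delta/2}P-Q\|_c=\|e^{\Delta/2}P-e^{c\Delta/2}Q\|_0\le\|e^{\Delta/2}P-T_1P\|_0+\|e^{c\Delta/2}Q-T_cQ\|_0 .$$
Both terms tend to $0$ by Proposition \ref{prop:T}.
\end{proof}

\begin{remark}
The proof bounds the error by $C\max_{k\le\deg P}\varepsilon_k$, where $C$ depends only on $P,s,t$ and $\varepsilon_k$ is given by \eqref{eq:var}. This bound uses H.1 alone.
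\begin{itemize}
\item If all the weight is on $\{1,\dots,N\}$ and $q=0$, then $X$ is a GUE matrix and $\varepsilon_k\le d^{-N}$. This is Biane's case.
\item Let $d\ge2$, and let $S$ contain each point independently with probability $\rho=\lambda/\sqrt N$, where $\lambda>0$. Put $\kappa=1-d^{-2}$ and $\rho_j=1-(1-\rho)^j$. Then $q=e^{-\kappa\lambda^2}$, and the expectations in \eqref{eq:var} are $(1-\kappa\rho_2\rho_k)^N$ and $(1-\kappa\rho_1\rho_k)^N$. The error is therefore $O(N^{-1/4})$. This order is attained: for $P=x^3$ and $s=1$ the difference of the transforms is $t(\eta(z)-qz)$, of norm $t\varepsilon_1$, and $\varepsilon_1^2\sim\kappa\lambda^3q^2N^{-1/2}$.
\end{itemize}
\end{remark}

\section{Multidimensional $q$-Segal-Bargmann Transform}\label{sec:multi}

The estimates above already allow several variables. It remains to express the multidimensional transform through $T_c$.

\subsection{The Transform on a $q$-Gaussian Field}

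Let $H$ be a real Hilbert space. On the tensor algebra of $(H\oplus H)^{\C}$, with unit $\Omega$, let $\ell(\xi)$ be left tensor multiplication by $\xi$, and let
$$\ell^*(\xi)\,\xi_1\otimes\dots\otimes\xi_n=\sum_{k=1}^nq^{k-1}\langle\xi_k,\xi\rangle\,\xi_1\otimes\dots\otimes\widehat{\xi_k}\otimes\dots\otimes\xi_n,$$
where the hat marks an omitted factor. By \cite{BS91}, there is a positive semidefinite form for which $\Omega$ is a unit vector, different degrees are orthogonal, and $\ell^*(\xi)$ is adjoint to $\ell(\xi)$. The $q$-Gaussian variables are $G(\xi)=\ell(\xi)+\ell^*(\bar\xi)$, with the state $\tau[A]=\langle A\Omega,\Omega\rangle$ and the $L^2$ norm $\|A\|_\tau=\|A\Omega\|$. The two fields of \cite{CH}, which matter only through their $*$-moments, are
$$\X_q(h)=G(\sqrt s\,h\oplus0),\qquad\Z_q(h)=G\big(\sqrt{s-t/2}\,h\oplus\ii\sqrt{t/2}\,h\big).$$
The transform $\SB_q^{s,t}$ is the isometry which sends each Wick product $\X_q(h_1)\diamond\dots\diamond\X_q(h_n)$ to $\Z_q(h_1)\diamond\dots\diamond\Z_q(h_n)$. For $Y_k=G(\xi_k)$, the Wick product \cite{BKS} is defined, starting from the empty product $1$, by
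$$Y_1\diamond\dots\diamond Y_n=Y_1(Y_2\diamond\dots\diamond Y_n)-\sum_{k=2}^nq^{k-2}\tau[Y_1Y_k]\;Y_2\diamond\dots\diamond\widehat{Y_k}\diamond\dots\diamond Y_n .$$
Since $\tau[Y_1Y_k]=\langle\xi_k,\bar\xi_1\rangle$, on the vacuum the sum cancels the contribution of $\ell^*(\bar\xi_1)$, and induction gives
\begin{equation}\label{eq:wick}
(Y_1\diamond\dots\diamond Y_n)\Omega=\xi_1\otimes\dots\otimes\xi_n .
\end{equation}

Let $\langle\cdot,\cdot\rangle_\F$ be the sesquilinear form on $\C\langle x_1,\dots,x_m\rangle$ determined by
\begin{equation}\label{eq:fock}
\langle1,R\rangle_\F=\overline{R(0)},\qquad\langle x_iR',R\rangle_\F=\langle R',D_i^qR\rangle_\F .
\end{equation}

\begin{lemma}\label{lem:fock}
Let $s=1$, and let $e_1,\dots,e_m\in H$ be orthonormal. If $P$ is evaluated at the $\X_q(e_i)$ and $Q$ at the $\Z_q(e_i)$, then
$$\|P(\X_q)\|_\tau=\|T_1P\|_\F,\qquad\big\|\SB_q^{1,t}(P(\X_q))-Q(\Z_q)\big\|_\tau=\|T_1P-T_{1-t}Q\|_\F .$$
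\end{lemma}

\begin{proof}
For $-1<c\le1$, put $\xi_i=\sqrt{(1+c)/2}\,e_i\oplus\ii\sqrt{(1-c)/2}\,e_i$, and define a linear map by $J_c(x_{j_1}\cdots x_{j_n})=\xi_{j_1}\otimes\dots\otimes\xi_{j_n}$. From $\langle\xi_j,\xi_i\rangle=\delta_{ij}$ we get $\ell^*(\xi_i)J_c=J_cD_i^q$. So the form pulled back by $J_c$ satisfies \eqref{eq:fock}, and $\|J_cR\|=\|R\|_\F$.

From $\langle\xi_j,\bar\xi_i\rangle=c\,\delta_{ij}$ we get $G(\xi_i)J_c=J_c(x_i+cD_i^q)$. Hence $P(\X_q)\Omega=J_1T_1P$ and $Q(\Z_q)\Omega=J_{1-t}T_{1-t}Q$. By \eqref{eq:wick}, the transform acts on these vectors by $J_1R\mapsto J_{1-t}R$. Both formulas follow.
\end{proof}

\subsection{Large $N$ Limit}

Let $\X^{(N)}$ and $\Z^{(N)}$ be linear maps from $H$ to random matrices, sending orthonormal families to independent matrices with laws $\gamma_s$ on $K$ and $\gamma_{s-t/2}\otimes\gamma_{t/2}$ on $K^{\C}$ respectively. On a polynomial in the matrices of a finite orthonormal family, $\SN^{s,t}$ acts as in Section \ref{sec:SB}. For a random matrix $M$, write $\|M\|^2=\E|M|^2$.

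\begin{theorem}\label{th:multi}
Let $0\le q\le1$ and $s>t/2>0$, and assume H.1--H.3. If $P,Q\in\C\langle x_h:h\in H\rangle$ satisfy $\SB_q^{s,t}(P(\X_q))=Q(\Z_q)$, then
\begin{gather*}
\|P(\X^{(N)})\|=\big\|\SN^{s,t}(P(\X^{(N)}))\big\|\longrightarrow\|P(\X_q)\|_\tau=\|Q(\Z_q)\|_\tau,\\
\big\|\SN^{s,t}(P(\X^{(N)}))-Q(\Z^{(N)})\big\|\longrightarrow0 .
\end{gather*}
\end{theorem}

\begin{proof}
The two equalities say that the transforms are isometries. Take $s=1$ and $c=1-t$. All the fields are linear in $h$, so we may assume that $P$ and $Q$ involve only an orthonormal family $e_1,\dots,e_m$.

For fixed polynomials $R$ and $R'$, Lemma \ref{lem:bound} keeps $\|R'\|_0$ bounded. With Proposition \ref{prop:D}, this gives
$$\langle1,R\rangle_0=\overline{R(0)},\qquad\langle z_iR',R\rangle_0=\langle R',D_iR\rangle_0=\langle R',D_i^qR\rangle_0+o(1).$$
Comparison with \eqref{eq:fock} and induction on $\deg R'$ show that $\langle R',R\rangle_0\to\langle R',R\rangle_\F$. Now \eqref{eq:iso} and Proposition \ref{prop:T} yield
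\begin{gather*}
\|P\|_1=\|e^{\Delta/2}P\|_0\longrightarrow\|T_1P\|_\F,\\
\|e^{t\Delta/2}P-Q\|_c=\|e^{\Delta/2}P-e^{c\Delta/2}Q\|_0\longrightarrow\|T_1P-T_cQ\|_\F .
\end{gather*}
By Lemma \ref{lem:fock}, these limits are $\|P(\X_q)\|_\tau$ and $0$.
\end{proof}

For $H=\R$ and $s=1$, the variable $\X_q(1)$ has law $\nu_q$, and we obtain the first limit in Theorem \ref{th:main}. The second is Theorem \ref{th:two} with $s=t=1$.

\section{Mixture of Segal-Bargmann Transforms}\label{sec:mix}

Let $\mathbf q=(q_{ij})_{i,j\ge1}$ be symmetric with entries in $[-1,1]$. On the tensor algebra over $e_1,e_2,\dots$, let $\ell_i$ be left tensor multiplication by $e_i$, and let
$$\ell_i^*\,e_{j_1}\otimes\dots\otimes e_{j_k}=\sum_{l:\,j_l=i}q_{ij_1}\cdots q_{ij_{l-1}}\;e_{j_1}\otimes\dots\otimes\widehat{e_{j_l}}\otimes\dots\otimes e_{j_k}.$$
These operators are adjoint for a positive semidefinite form $\langle\cdot,\cdot\rangle_{\mathbf q}$; see \cite{BS94}. Its value on two basis tensors is a sum over the permutations carrying one to the other, each weighted by the product of the $q_{ij}$ over its inverted pairs of letters. Put $X_i=\ell_i+\ell_i^*$.

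Adjoin copies $e_i'$ of the $e_i$, ignoring primes in $q_{ij}$. On the larger space, set $Z_i=\sqrt{s-t/2}\,X_i+\ii\sqrt{t/2}\,X_i'$. When each operator $A$ is identified with $A\Omega$, the mixed transform $\SB_{\mathbf q}^{s,t}$ of \cite{CH} is the isometry which replaces $\sqrt s\,e_i$ by $\sqrt{s-t/2}\,e_i+\ii\sqrt{t/2}\,e_i'$ in every tensor factor.

\begin{theorem}
Let the $q_{ij}$ with $i<j$ be independent and identically distributed with mean $q$. Put $X^{(n)}=\sqrt{s/n}\sum_{i\le n}X_i$ and $Z^{(n)}=n^{-1/2}\sum_{i\le n}Z_i$. Almost surely, every polynomial $P$ satisfies
$$\lim_{n\to\infty}\big\|\SB_{\mathbf q}^{s,t}(P(X^{(n)}))-(\SB_q^{s,t}P)(Z^{(n)})\big\|_{\mathbf q}=0 .$$
\end{theorem}

\begin{proof}
Take $s=1$ and $Q=\SB_q^{1,t}P$, and set $L=n^{-1/2}\sum_{i\le n}\ell_i$ and $L^*=n^{-1/2}\sum_{i\le n}\ell_i^*$. As in Lemma \ref{lem:fock}, the transform intertwines $\ell_i+(1-t)\ell_i^*$ with $Z_i$. The norm in question is thus
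$$\|P(L+L^*)\Omega-Q(L+(1-t)L^*)\Omega\|_{\mathbf q}.$$
Let $|\cdot|_2$ be the norm for which the basis tensors are orthonormal. In degree $k$ we have $\|\cdot\|_{\mathbf q}^2\le k!\,|\cdot|_2^2$, since the Gram matrix is a sum of $k!$ contractions. For $|\cdot|_2$, the map $L$ is an isometry, and in degree $k$ the map $L^*$ is a sum of $k$ contractions. This replaces Lemma \ref{lem:bound}.

For $j_1,\dots,j_k\le n$, the coefficient of $e_{j_1}\otimes\dots\otimes e_{j_k}$ in $v_k=L^*L^{k+1}\Omega-[k+1]_qL^k\Omega$ is
$$n^{-k/2}\sum_{l=0}^k\Big(\frac1n\sum_{i\le n}q_{ij_1}\cdots q_{ij_l}-q^l\Big).$$
If $j_1,\dots,j_k$ are distinct, the products with $i\notin\{j_1,\dots,j_k\}$ are independent, bounded by $1$, and of mean $q^l$. By Hoeffding's inequality, a bracket exceeds a fixed $\delta>0$ in absolute value with probability exponentially small in $n$. There are at most $n^k$ tuples, so by the Borel-Cantelli lemma these brackets almost surely tend to $0$ uniformly. The tuples with a repetition form a fraction $O(1/n)$, and their brackets are bounded by $2$. Hence, almost surely, $|v_k|_2\to0$ for all $k$. This replaces Proposition \ref{prop:D}.

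The induction \eqref{eq:ind}, with $L,L^*$ in place of $z,D$, now gives $|R(L+cL^*)\Omega-(T_cR)(L)\Omega|_2\to0$ for every polynomial $R$ and every real $c$. We conclude by \eqref{eq:PQ}.
\end{proof}

\end{document}
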